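# Homogenization of nonlinear filters and the ergodic hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the optimal filter of a slow diffusion driven by a fast ergodic flow can be replaced by the filter of the averaged model. On bounded time intervals this is possible for all models if and only if the flow is weakly mixing. Uniformly in time, it is possible if and only if the flow has completely positive entropy. For other flows the correct reduced filters are built from the Kronecker and Pinsker factors. The proofs combine a two-replica estimate with a bound on the information that the observations carry about the fast variables.

## 1. Introduction

A nonlinear filter is the conditional law of a hidden signal given a noisy record of it. In climate science and other fields, the signal often has a few slow variables, which one wants to estimate, and many fast ones, which make the filter too expensive to compute. A natural remedy is to average the fast variables out of the dynamics and the sensor, and to feed the real data to the filter of the averaged model. The result is called the homogenized filter.

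Imkeller, Namachchivaya, Perkowski and Yeong (2013) justified this procedure for an elliptic, rapidly mixing fast diffusion, with error $C_T\sqrt\varepsilon$ at time $T$. They asked for conditions under which the dependence on $T$ disappears. Applications also go beyond their theorem in a second way, since the fast dynamics of interest is often chaotic rather than diffusive; see Lingala et al. (2012). In this paper we find exactly which autonomous stationary fast dynamics permit the reduction.

Let $\theta$ be an ergodic measure-preserving flow, let $\zeta$ have its invariant law, and consider
$$
\begin{aligned}
Z_t&=\theta_{t/\varepsilon}\zeta,\\
dX_t&=b(X_t,Z_t)\,dt+\sigma(X_t,Z_t)\,dV_t,\\
dY_t&=h(X_t,Z_t)\,dt+dB_t .
\end{aligned}\tag{1.1}
$$
Here $X$ lives on a torus, $\sigma$ is nondegenerate, and the coefficients are bounded and Lipschitz in $x$. Ergodicity is enough for $X$ to converge to an averaged diffusion. For the filter it is not. Write $\pi^\varepsilon_t$ for the optimal filter of $X_t$, $\pi^0_t$ for the homogenized filter and $d$ for the Wasserstein distance.

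**Theorem.** *The convergence*
$$\sup_{t\le T}\mathbb E\,d(\pi^\varepsilon_t,\pi^0_t)\to0\qquad(\varepsilon\to0)$$
*holds for all models and all finite $T$ if and only if $\theta$ is weakly mixing. The convergence*
$$\sup_{t\ge0}\mathbb E\,d(\pi^\varepsilon_t,\pi^0_t)\to0\qquad(\varepsilon\to0)$$
*holds for all models if and only if $\theta$ is a K-flow, that is, has completely positive entropy.*

The reason is that the observations deliver a bounded amount of information per unit of slow time, while a K-flow produces entropy at a rate of order $1/\varepsilon$. An observer can therefore never follow a K-flow. A factor of zero entropy can eventually be learned, however fast it moves, and the observer can then recover information about $X$ which averaging discards.

The theorem gives time-uniform homogenization for mixing Anosov flows, dispersing billiards and all other K-flows, with no assumption on the decay of correlations. It also shows that mixing alone is insufficient. For the horocycle flow the homogenized filter can break down after a time of order $\log(1/\varepsilon)$.

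Section 2 formulates the problem and discusses earlier work. Section 3 introduces the reduced filters and states the results. Section 4 expresses the filtering error through two independent copies of the signal. Section 5 collects preliminary estimates, and Section 6 contains the proofs.

## 2. Formulation of the multiscale filtering problem

Let $\theta$ be a measurable, measure-preserving, ergodic flow on a standard probability space $(\Sigma,\mathcal A,\mu)$. In (1.1), $X$ takes values in $\mathbb T^m=(\mathbb R/2\pi\mathbb Z)^m$ and $Y$ in $\mathbb R^n$, with $Y_0=0$. The variables $\zeta\sim\mu$ and $X_0\sim\nu_0$ and the Brownian motions $V,B$ are independent. We suppress the dependence of $X,Y,Z$ on $\varepsilon$. Put
$$\mathcal Y_t=\sigma(Y_u:u\le t),\qquad \mathcal F_t=\sigma(\zeta,X_u,B_u:u\le t),\qquad \pi_t^\varepsilon=\operatorname{Law}(X_t\mid\mathcal Y_t).$$

Let $\bar b,\bar a,\bar h$ be the $\mu$-averages of $b,\sigma\sigma^*,h$. Let $X^0$ be the diffusion with drift $\bar b$ and diffusion matrix $\bar a$, and let $\nu$ be its invariant law. For a bounded sensor $g(u,x)$, define
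$$
\Phi^g_{s,t}(\alpha)(\varphi)=\frac{\bar{\mathbb E}_\alpha[\varphi(\xi_t)\Lambda^g_{s,t}]}{\bar{\mathbb E}_\alpha[\Lambda^g_{s,t}]},\qquad
\Lambda^g_{s,t}=\exp\Big(\int_s^tg(u,\xi_u)\cdot dY_u-\frac12\int_s^t|g(u,\xi_u)|^2du\Big).
$$
Here $\xi$ is a copy of $X^0$ with $\xi_s\sim\alpha$, and $\bar{\mathbb E}_\alpha$ integrates over $\xi$ only. The Markov property gives $\Phi^g_{0,t}=\Phi^g_{s,t}\circ\Phi^g_{0,s}$. The homogenized filter is $\pi^0_t=\Phi^{\bar h}_{0,t}(\nu_0)$.

We take $d$ to be the 1-Wasserstein distance. Test functions $\varphi$ are Lipschitz, with $|\varphi|\le1$. By the Arzelà–Ascoli theorem, it suffices to prove each convergence in $d$ for one test function at a time. Constants $C,c>0$ never depend on $\varepsilon$ or on the position of a time interval.

A factor is a $\theta$-invariant sub-$\sigma$-field of $\mathcal A$. We identify it with the corresponding $\sigma$-field of events concerning $\zeta$. Two factors will matter.

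* The *Kronecker factor* $\mathcal K$ is generated by the eigenfunctions of $\theta$. It is trivial exactly when $\theta$ is weakly mixing.
* The *Pinsker factor* $\Pi$ is the largest factor on which $\theta_1$ has zero entropy. It is trivial exactly when $\theta$ is a K-flow.

Filters of slow–fast Markov processes were homogenized on bounded intervals by Kushner (1990), Kleptsina, Liptser and Serebrovski (1997), Park, Sowers and Namachchivaya (2010) and Imkeller et al. (2013). Beeson, Namachchivaya and Perkowski (2020a, 2020b) added an intermediate scale and correlated noise. These works give sufficient conditions on a finite horizon.

For long horizons, Budhiraja and Kushner (1999) studied time averages of the errors of approximate filters. González et al. (2026) bound the error of misspecified filters under contraction conditions, when the observation model is correct. In our problem the averaged sensor is itself misspecified by a term of order one.

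The recovery of zero entropy signals from noise goes back to Furstenberg (1967); see also Lev, Peled and Peres (2015) and McGoff and Nobel (2020). Our Lemmas 6.2 and 6.3 can be viewed as an approximate form of the disjointness of K-systems from zero entropy systems. Our use of Hilbert's projective metric follows Atar and Zeitouni (1997). To our knowledge, neither characterization in the theorem above was known, nor was time-uniform filter homogenization for deterministic chaotic fast dynamics.

## 3. Reduced filters and the main results

A *model* is a choice of $m,n,b,\sigma,h,\nu_0$ satisfying the following assumptions.

**(H$_{\rm Lip}$)** The functions $b,\sigma,h$ are bounded, measurable, and Lipschitz in $x$ uniformly in $z$.

**(H$_{\rm ell}$)** There is $\lambda>0$ such that $\sigma\sigma^*\ge\lambda I$.

**Theorem 3.1.**

(a) *The flow $\theta$ is weakly mixing if and only if $\sup_{t\le T}\mathbb E\,d(\pi^\varepsilon_t,\pi^0_t)\to0$ for every model and every $T<\infty$.*

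(b) *The flow $\theta$ is a K-flow if and only if $\sup_{t\ge0}\mathbb E\,d(\pi^\varepsilon_t,\pi^0_t)\to0$ for every model.*

We deduce this from results which hold for every ergodic flow. Set
$$h^{\mathcal K}(x,\cdot)=\mathbb E_\mu[h(x,\cdot)\mid\mathcal K],\qquad h^{\Pi}(x,\cdot)=\mathbb E_\mu[h(x,\cdot)\mid\Pi].$$
We use regular conditional probabilities, so these functions satisfy (H$_{\rm Lip}$). With $g_z(u,x)=h^{\mathcal K}(x,\theta_{u/\varepsilon}z)$, define
$$
\pi^{\mathcal K}_t(\varphi)=\frac{\int\bar{\mathbb E}_{\nu_0}[\varphi(\xi_t)\Lambda^{g_z}_{0,t}]\,\mu(dz)}{\int\bar{\mathbb E}_{\nu_0}[\Lambda^{g_z}_{0,t}]\,\mu(dz)} .
$$
This filter treats the phases of the eigenfunctions as unknown parameters.

**Theorem 3.2.**

(a) *For every model and $T<\infty$, we have $\sup_{t\le T}\mathbb E\,d(\pi_t^\varepsilon,\pi_t^{\mathcal K})\to0$.*

(b) *Suppose that $\theta$ is weakly mixing and $h$ satisfies* (H$_{\rm Lip}$) *on $\mathbb R^m\times\Sigma$. Replace $X$ by any continuous $\mathbb R^m$-valued processes $X^\varepsilon$ which converge in law to some process $X^0$, with $(\zeta,X^\varepsilon)$ independent of $B$. Define $\pi^0$ from the law of $X^0$. Then $\sup_{t\le T}\mathbb E|\pi^\varepsilon_t(\varphi)-\pi^0_t(\varphi)|\to0$ for every test function $\varphi$.*

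Part (b) allows arbitrary dependence of $X^\varepsilon$ on $\zeta$. For weakly mixing flows it therefore covers the deterministic systems with an intermediate scale studied by Kelly and Melbourne (2017).

For long times, put
$$
g^\Pi(u,x)=h^\Pi(x,Z_u),\qquad \pi_t^\Pi=\Phi^{g^\Pi}_{0,t}(\nu_0),\qquad \tilde\pi_t=\operatorname{Law}(X_t\mid\mathcal Y_t\vee\Pi).
$$
Both of these filters are told the state of the Pinsker factor. We choose versions for which the process $g^\Pi$ is $\Pi$-measurable.

**Theorem 3.3.** *For every model, $\sup_{t\ge0}\mathbb E\,d(\tilde\pi_t,\pi^\Pi_t)\to0$. In particular, if $h^\Pi=\bar h$, then $\sup_{t\ge0}\mathbb E\,d(\pi^\varepsilon_t,\pi^0_t)\to0$.*

We next show that the optimal filter learns the required part of $\Pi$ by itself. Let
$$q(z)=\int h^\Pi(x,z)\,\nu(dx).$$
Let $\mathcal C(S,\eta)$ be the infimum of the entropies $H(W)$ of finite-valued, $\Pi$-measurable variables $W$ such that
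$$
\frac1S\int_0^S\mathbb E\big|q(\theta_v\zeta)-\mathbb E[q(\theta_v\zeta)\mid W]\big|^2dv\le\eta .
$$
This is a variant of the slow entropy of Katok and Thouvenot (1997). We introduce two more assumptions.

**(H$_{\rm id}$)** For every $x$, the function $h^\Pi(x,\cdot)$ is measurable with respect to $\sigma(q\circ\theta_v:v\in\mathbb R)$.

**(H$_{\rm time}$)** $T_\varepsilon\to\infty$ and $\mathcal C(T_\varepsilon/\varepsilon,\eta)/T_\varepsilon\to0$ for every $\eta>0$.

Assumption (H$_{\rm id}$) holds for product sensors $h_1(x)h_2(z)$ with $h_1$ scalar and $\nu(h_1)\neq0$. It can always be enforced by appending one arbitrarily weak channel which generates $\Pi$ and does not see $x$. Assumption (H$_{\rm time}$) holds whenever $T_\varepsilon$ grows fast enough, by Lemma 5.4(b).

To describe the limit, let $(e_j)$ be an orthonormal basis of $L^2(\Sigma,\Pi,\mu;\mathbb R^n)$ whose first $n$ elements are the constant coordinate vectors. Put
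$$h_j(x)=\int e_j(z)\cdot h(x,z)\,\mu(dz).$$
Observe a stationary copy of $X^0$ on $(-\infty,0]$ through the channels
$$dY^j_t=h_j(X^0_t)\,dt+dB^j_t,$$
with independent noises. Note that $\sum_jh_j^2\le\|h\|_\infty^2$. Let $\pi^*$ be the conditional law of $X_0^0$ given all channels, and $\bar\pi$ its conditional law given the first $n$. The first $n$ channels form the averaged observation.

**Theorem 3.4.** *Assume* (H$_{\rm id}$) *and* (H$_{\rm time}$). *Let $\tau$ be uniform on $[0,T_\varepsilon]$ and independent of everything else. Then:*

(a) $\mathbb E\,d(\pi^\varepsilon_\tau,\pi^\Pi_\tau)\to0$.

(b) *$(\pi^\varepsilon_\tau,\pi^0_\tau)$ converges in law to $(\pi^*,\bar\pi)$.*

(c) *$\pi^*=\bar\pi$ almost surely if and only if $h^\Pi(x,\cdot)-\bar h(x)\in L^2(\mu)$ does not depend on $x$.*

Some identifiability assumption is needed. Let $\theta$ be a rotation of the circle, let $X$ be a stationary Brownian motion on the circle, and let $h=e^{i(x+z)}$. The symmetry $(x,z)\mapsto(x+a,z-a)$ makes both $\pi^\varepsilon_t$ and $\pi^0_t$ uniform, although $h^\Pi-\bar h$ depends on $x$.

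**Corollary 3.5.** *Let $\theta$ be the horocycle flow of a compact hyperbolic surface, and let $\chi\ne0$ be smooth with mean zero. Let $X$ be a stationary Brownian motion on $\mathbb T$, and let $h(x,z)=(2+\cos x)\chi(z)$. There is $c>0$ such that*
$$\sup_{t\le c\log(1/\varepsilon)}\mathbb E\,d(\pi^\varepsilon_t,\pi^0_t)\to0.$$
*If $T_\varepsilon/\log(1/\varepsilon)\to\infty$, then $T_\varepsilon^{-1}\int_0^{T_\varepsilon}\mathbb E\,d(\pi^\varepsilon_t,\pi^0_t)\,dt$ converges to a positive constant.*

## 4. Replica representation of the filtering error

In this section $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2([s,t];\mathbb R^n)$, and
$$\mathcal E(F)=\exp\Big(\int_s^tF_u\cdot dY_u-\frac12\|F\|^2\Big).$$
The following lemma is a second moment computation of a standard kind. It requires no differentiability of the coefficients.

**Lemma 4.1.** *Let $F,G,f,\hat f$ be random under a probability measure $Q$, with $\|F\|,\|G\|\le M$ and $|f|,|\hat f|\le1$. Let $(F',G')$ be an independent copy of $(F,G)$, and put*
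$$\Delta=(Q\otimes Q)\big(|\langle F-G,F'\rangle|+|\langle F-G,G'\rangle|\big).$$
*Suppose that $dY=K\,du+dB$, where $K$ is deterministic and $\|K\|\le M$. Then, with $Q$ acting at fixed $Y$,*
$$
\mathbb E\left|\frac{Q(f\mathcal E(F))}{Q(\mathcal E(F))}-\frac{Q(\hat f\mathcal E(G))}{Q(\mathcal E(G))}\right|\le2e^{5M^2}\big(\Delta^{1/2}+Q|f-\hat f|\big).
$$

*Proof.* Write the two ratios as $a_1/a_2$ and $\hat a_1/\hat a_2$. Since $|\hat a_1|\le\hat a_2$, their difference is at most
$$\frac{|a_1-\hat a_1|+|a_2-\hat a_2|}{a_2}.$$
The law of $Y$ has density $\mathcal E(K)$ with respect to Wiener measure, and we compute $L^p$ norms under Wiener measure. Jensen's and Hölder's inequalities give $\|\mathcal E(K)/a_2\|_2\le e^{4M^2}$.

The product $\mathcal E(F)\mathcal E(F')$ has Wiener mean $e^{\langle F,F'\rangle}$. Hence
$$
\begin{aligned}
\big\|Q\big(f(\mathcal E(F)-\mathcal E(G))\big)\big\|_2^2
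&=(Q\otimes Q)\Big(ff'\big(e^{\langle F,F'\rangle}-e^{\langle G,F'\rangle}-e^{\langle F,G'\rangle}+e^{\langle G,G'\rangle}\big)\Big)\\
&\le e^{M^2}\Delta .
\end{aligned}
$$
The same bound holds with $f=1$. Finally, $\|Q((f-\hat f)\mathcal E(G))\|_2\le e^{M^2/2}Q|f-\hat f|$. The Cauchy–Schwarz inequality concludes the proof. ∎

We apply the lemma as follows. Let $\mathcal G\subset\mathcal F_s$ and $t\le s+L$. Let $\xi$ be a path such that $(\zeta,X,\xi)$ is independent of $B$, and let $Q$ be the conditional law of $(\zeta,X,\xi)$ given $\mathcal G$. Take $F_u=h(X_u,Z_u)$, and let $G_u$ be a bounded function of $(\xi_u,Z_u)$.

By Bayes' formula, $Q(\varphi(X_t)\mathcal E(F))/Q(\mathcal E(F))$ is the conditional expectation of $\varphi(X_t)$ given $\mathcal G$ and the increments of $Y$ on $[s,t]$. Conditioning on $\mathcal G$ and on the true drift of $Y$, we obtain
$$
\mathbb E\left|\frac{Q(\varphi(X_t)\mathcal E(F))}{Q(\mathcal E(F))}-\frac{Q(\varphi(\xi_t)\mathcal E(G))}{Q(\mathcal E(G))}\right|
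\le Ce^{CL}\Big((\mathbb E\Delta)^{1/2}+\mathbb E|\varphi(X_t)-\varphi(\xi_t)|\Big).\tag{4.1}
$$
In $\mathbb E\Delta$, the two replicas are conditionally independent given $\mathcal G$.

## 5. Preliminary estimates

We first record how to freeze the slow variable.

**Lemma 5.1.** *Let $r(x,z)$ satisfy* (H$_{\rm Lip}$), *and fix a tight family of continuous processes on $[0,L]$. For every $\eta>0$ there are finitely many points $x_i$ and intervals $I_j$ with the following property. For every $X$ in the family, every $Z$, and every process $\psi$ with $|\psi|\le1$,*
$$
\mathbb E\Big|\int_0^Lr(X_u,Z_u)\cdot\psi_u\,du\Big|\le\eta+\sum_{i,j}\mathbb E\Big|\int_{I_j}r(x_i,Z_u)\cdot\psi_u\,du\Big| .
$$

*Proof.* Take a fine partition of $[0,L]$ and a fine net of a large compact set. Outside an event of small probability, $X$ stays close to one point of the net on each interval. Replace it by that point. ∎

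The segments $X|_{[s,s+L]}$ of solutions of (1.1) form a tight family, because the coefficients are bounded.

Since $\sigma\sigma^*$ is Lipschitz in $x$, the generators of $X^0$, and of $X$ given $\zeta$, can be written in divergence form with bounded first order terms. The estimates of Nash and Aronson therefore apply; see Aronson (1968). They give the following two facts, with densities taken relative to normalized Lebesgue measure.

1. There is $c_0\in(0,1)$ such that all time-one transition densities of $X^0$, and of $X$ given $\zeta$, lie in $[c_0,c_0^{-1}]$. In particular, these processes contract total variation by the factor $1-c_0$ in each unit of time.

2. There is $\beta>0$ such that, for $t\le1$, the transition density of $X^0$ satisfies
$$p_t\le Ct^{-m/2},\qquad |p_t(x,y)-p_t(x',y')|\le Ct^{-(m+\beta)/2}(|x-x'|+|y-y'|)^\beta.\tag{5.1}$$

The next statement is a form of the averaging principle of Khasminskii (1968).

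**Proposition 5.2.** *For every $L$ there is $w_L(\varepsilon)\to0$ with the following property. For every $s\geq 0$, on an enlarged probability space, there is a process $\xi$ on $[s,s+L]$ such that:*

* *$(\zeta,X,\xi)$ is independent of $B$;*
* *given $\mathcal F_s$, the process $\xi$ is a copy of $X^0$ started at $X_s$;*
* $\mathbb E\sup_{[s,s+L]}|X-\xi|\le w_L(\varepsilon)$.

*Proof.* By Birkhoff's ergodic theorem and (H$_{\rm Lip}$), for almost every $z$ the time averages of $b(x,\theta_vz)$ and $\sigma\sigma^*(x,\theta_vz)$ converge for all $x$. Fix such a $z$, condition on $\zeta=z$, and start $X$ from points $x_\varepsilon\to x$. By Lemma 5.1, every limit law solves the martingale problem for $X^0$ started at $x$. This problem is well posed.

Thus the Wasserstein distance on $C([0,L];\mathbb T^m)$ between the two laws tends to zero, uniformly in the common starting point. Let $w_L(\varepsilon)$ be the $\mu$-mean of its supremum over starting points. It tends to zero by dominated convergence.

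Given $\mathcal F_s$, use an optimal coupling for the environment $Z_s\sim\mu$ and the starting point $X_s$. Such couplings can be chosen measurably [Villani (2009), Corollary 5.22]. ∎

We need stability of the reduced filters even though their sensors may oscillate rapidly and the data come from a different model.

**Proposition 5.3.** *Let $g$ be a bounded sensor which may depend on $\zeta$, and let $\alpha,\alpha'$ be $\mathcal F_s$-measurable probability measures. For integers $L\geq1$,*
$$
\mathbb E\big\|\Phi^g_{s,s+L}(\alpha)-\Phi^g_{s,s+L}(\alpha')\big\|_{TV}\le Ce^{-cL}.
$$
*The constants depend only on the model and on $\|g\|_\infty$. Moreover, $\Phi^g_{s,s+1}(\alpha)$ has a strictly positive density.*

*Proof.* Condition on $(\zeta,X)$, and consider one unit interval, written as $[0,1]$. Let $\bar{\mathbb E}^{x,y}$ denote expectation for the bridge of $X^0$. The unnormalized filter acts through the kernel $k(x,y)=p_1(x,y)\bar{\mathbb E}^{x,y}[\Lambda^g_{0,1}]$. Put
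$$R_\pm(x,y)=\bar{\mathbb E}^{x,y}\exp\Big(\pm\int_0^1g(u,\xi_u)\cdot dB_u\Big).$$
The drift of $Y$ is bounded, so Jensen's inequality gives
$$c/R_-\le k\le CR_+.\tag{5.2}$$

We show that $R_\pm$ have continuous versions with $\mathbb E\sup R_\pm\le C$. Let $R_\pm^\delta$ be defined with the stochastic integral restricted to $[\delta,1-\delta]$, where $\delta\le1/4$. Minkowski's inequality gives $\|R_\pm-R_\pm^\delta\|_p\le C_p\sqrt\delta$ at each $(x,y)$.

Under the bridge, $(\xi_\delta,\xi_{1-\delta})$ has density
$$\frac{p_\delta(x,u)\,p_{1-2\delta}(u,v)\,p_\delta(v,y)}{p_1(x,y)}.$$
Given these two points, the law of the path between them does not depend on $(x,y)$. If $\rho=|x-x'|+|y-y'|$, then (5.1) yields
$$\|R_\pm(x,y)-R_\pm(x',y')\|_p\le C_p\big(\sqrt\delta+\delta^{-m-\beta/2}\rho^\beta\big).$$
Taking $\delta$ to be a small power of $\rho$ gives a Hölder exponent which does not depend on $p$. Kolmogorov's criterion proves the claim. We choose a version of $k$ for which (5.2) holds everywhere. This proves the positivity statement.

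There is now a constant $\kappa>0$ such that each unit interval satisfies $\kappa\le k\le\kappa^{-1}$ with probability at least $1/2$, independently of the other intervals. By the theorem of Birkhoff (1957), such a kernel has an image of bounded diameter in Hilbert's projective metric, and contracts that metric by a factor $\gamma(\kappa)<1$. The other kernels do not expand it. If $N$ of the $L$ intervals are good, the total variation distance is therefore at most $C\gamma^N$. Finally, $\mathbb E\gamma^N\le((1+\gamma)/2)^L$. ∎

We write $H$ for Shannon entropy and $I$ for mutual information. For a finite-valued function $P$ on $\Sigma$, put $P_v=P(\theta_v\zeta)$ and $P_J=(P_v)_{v\in J}$. We use two classical facts [Rokhlin and Sinai (1961); Glasner (2003), Chapter 18]. The tail field $\bigcap_k\sigma(P_j:j\in\mathbb Z,\ j\le-k)$ is contained in $\Pi$. Also, for every integer $k\ge1$,
$$H(P_0\mid P_{-k},P_{-2k},\dots,\Pi)=H(P_0\mid P_{-k},P_{-2k},\dots).\tag{5.3}$$

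**Lemma 5.4.**

(a) *For every $P$ and $\delta>0$ there is an integer $k$ with the following property. Let $J=\{a+k,\dots,a+Nk\}$, with $a\in\mathbb R$, be partitioned into sets $J_i$. Then for every random element $U$,*
$$\sum_iI(P_{J_i};U\mid\Pi)\le I(P_J;U\mid\Pi)+N\delta .$$

(b) *For every $\eta>0$, we have $\mathcal C(S,\eta)=o(S)$ as $S\to\infty$. Consequently there are numbers $T^*_\varepsilon$ such that* (H$_{\rm time}$) *holds whenever $T_\varepsilon\ge T^*_\varepsilon$.*

*Proof.* (a) The right side of (5.3) is at least $H(P_0\mid P_j,\ j\le-k)$. As $k\to\infty$, this increases to the entropy of $P_0$ given the tail field, which is at least $H(P_0\mid\Pi)$. For large $k$, the chain rule therefore gives
$$H(P_J\mid\Pi)\ge N\big(H(P_0\mid\Pi)-\delta\big)\ge\sum_iH(P_{J_i}\mid\Pi)-N\delta.$$
Combine this with $H(P_J\mid U,\Pi)\le\sum_iH(P_{J_i}\mid U,\Pi)$.

(b) Approximate $q$ in $L^2$ by a finite-valued, $\Pi$-measurable function $P$. Choose an integer $l$ so that $\|q\circ\theta_v-q\|_2$ is small for $|v|\le1/l$. Then $W=(P_{j/l})_{0\le j\le lS}$ is admissible. It consists of $l$ sequences of zero entropy rate, so $H(W)=o(S)$. Finally, choose $T^*_\varepsilon\ge1/\varepsilon$ such that $\mathcal C(T/\varepsilon,\varepsilon)\le\varepsilon T$ for all $T\ge T_\varepsilon^*$. ∎

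## 6. Proof of the main results

We begin with bounded intervals, where the two replicas are independent.

**Lemma 6.1.** *Let $f$ be bounded and real, with $\mathbb E_\mu[f\mid\mathcal K]=0$, and let $I$ be a bounded interval. Then $\mathbb E|\int_If(Z_u)\psi_u\,du|\to0$, uniformly over real processes $\psi$ which are bounded by $1$ and independent of $\zeta$.*

*Proof.* Put $c_f(v)=\int f\,(f\circ\theta_v)\,d\mu$. The second moment of the integral is at most
$$\int_I\int_I\big|c_f((u-v)/\varepsilon)\big|\,du\,dv.\tag{6.1}$$
The spectral measure of $f$ has no atoms, so (6.1) tends to zero by Wiener's lemma. ∎

*Proof of Theorem 3.2.* (a) Apply (4.1) with $s=0$ and $\mathcal G$ trivial. Take $\xi$ from Proposition 5.2 and $G_u=h^{\mathcal K}(\xi_u,Z_u)$. Since $\xi$ is independent of $\zeta$, the two ratios are $\pi_t^\varepsilon(\varphi)$ and $\pi_t^{\mathcal K}(\varphi)$. We have
$$F_u-G_u=(h-h^{\mathcal K})(X_u,Z_u)+O(|X_u-\xi_u|).$$
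The processes $F'$ and $G'$ are bounded and independent of $\zeta$. Lemmas 5.1 and 6.1 therefore give $\Delta\to0$. This is uniform in $t\le T$, because we may set $\psi_u=0$ for $u>t$.

(b) By Skorokhod's representation theorem, we can couple $X^\varepsilon$ with a copy $\xi$ of $X^0$ so that $\sup_{[0,T]}|X^\varepsilon-\xi|\to0$ in probability. Repeat the argument with $G_u=\bar h(\xi_u)$. ∎

On long intervals the replicas share their past observations, so they are no longer independent. We show that this shared information is too small to matter. In the next lemma, $Y$ denotes the entire observation path on $[0,\infty)$.

**Lemma 6.2.** *Let $P,\delta,k,J$ be as in Lemma 5.4(a). There is a constant $C_0$, depending only on the model, such that*
$$I(P_J;Y\mid\Pi)\le C_0\,(1+N\delta+\varepsilon Nk).$$

*Proof.* Given $(\zeta,X)$, the increments of $Y$ on an interval of length $\ell$ have relative entropy at most $\frac12\|h\|_\infty^2\ell$ with respect to Wiener measure. Their mutual information with $(\zeta,X)$ obeys the same bound.

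*Step 1: the stationary system.* Start $X$ at time $-t$ and let $t\to\infty$. By the contraction in total variation, this gives a two-sided process $X^{st}$ which is jointly stationary with $Z$. Let $Y^{st}$ be its observation. A time interval in a subscript will refer to the increments on that interval.

Put $I_A=I(P_J;Y^{st}_{[-A,A]}\mid\Pi)$, and consider the sets $J+iNk$ for $0\le i<l$. By stationarity, each $P_{J+iNk}$ has conditional mutual information at least $I_A$ with $Y^{st}_{[-A,A+l\varepsilon Nk]}$. Lemma 5.4(a), applied to the union of these sets, gives
$$l\,I_A\le\tfrac12\|h\|_\infty^2(2A+l\varepsilon Nk)+lN\delta.$$
Divide by $l$, and let first $l\to\infty$ and then $A\to\infty$. We obtain
$$I(P_J;Y^{st}\mid\Pi)\le\tfrac12\|h\|^2_\infty\,\varepsilon Nk+N\delta.\tag{6.2}$$

*Step 2: the given initial law.* Given $\zeta$, the density of $X_1$ is at most $c_0^{-2}$ times that of $X_1^{st}$. Using extra randomness, we can therefore find an event $E$ with $\mathbb P(E\mid\zeta)=c_0^2$, conditionally on which $(\zeta,Y^{st}_{[1,\infty)})$ has the law of $(\zeta,Y_{[1,\infty)})$. Hence
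$$
c_0^2\,I(P_J;Y_{[1,\infty)}\mid\Pi)\le I(P_J;Y^{st}_{[1,\infty)}\mid\Pi,1_E)\le I(P_J;Y^{st}\mid\Pi)+\log2 .
$$
Given $(\zeta,X)$, the increments on $[0,1]$ are independent of the later ones. Including them adds at most $\frac12\|h\|_\infty^2$ to the information. Now use (6.2). ∎

**Lemma 6.3.** *Let $r$ satisfy* (H$_{\rm Lip}$), *with $\mathbb E_\mu[r(x,\cdot)\mid\Pi]=0$ for every $x$. For every $L$,*
$$\sup_{s\ge0}\ \sup_\psi\ \mathbb E\Big|\int_s^{s+L}r(X_u,Z_u)\cdot\psi_u\,du\Big|\to0 .$$
*Here $\psi$ ranges over processes bounded by $1$ which are measurable with respect to $Y$, $\Pi$ and a variable independent of $(\zeta,X,B)$.*

*Proof.* By Lemma 5.1, it suffices to treat $\int_If(Z_u)\psi_u\,du$. Here $f$ and $\psi$ are real, $|f|\le1$, $\mathbb E_\mu[f\mid\Pi]=0$, and $I$ has a fixed length and an arbitrary position.

Let $U$ consist of $\psi$ and the sign of this integral. Then
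$$\mathbb E\Big|\int_If(Z_u)\psi_u\,du\Big|\le\int_I\mathbb E\big|\mathbb E[f(Z_u)\mid U,\Pi]\big|\,du.\tag{6.3}$$
Fix $\eta,\delta>0$. Choose a finite-valued $P$ with $|P|\le1$ and $|P-f|\le\eta$, and let $k$ be given by Lemma 5.4(a). Pinsker's inequality gives
$$\mathbb E\big|\mathbb E[f(\theta_v\zeta)\mid U,\Pi]\big|\le2\eta+\sqrt{2I(P_v;U\mid\Pi)}.$$

Let $N=\lfloor|I|/(\varepsilon k)\rfloor$, and let $J$ be any progression of $N$ points with spacing $k$. Data processing gives
$$I(P_J;U\mid\Pi)\le I(P_J;Y\mid\Pi)+\log2.$$
By Lemmas 5.4(a) and 6.2,
$$\frac1N\sum_{v\in J}I(P_v;U\mid\Pi)\le(1+C_0)\delta+C_0\varepsilon k+\frac{C_0+\log2}{N}.$$

Apart from a piece of length less than $k$, the interval $I/\varepsilon$ is a disjoint union of such progressions. Integrate over their offsets and use Jensen's inequality. The upper limit of (6.3), uniformly in $\psi$ and in the position of $I$, is at most
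$$|I|\Big(2\eta+\sqrt{2(1+C_0)\delta}\Big).$$
Let $\eta,\delta\to0$. ∎

*Proof of Theorem 3.3.* Fix an integer $L$, and put $s=\max(t-L,0)$. Apply (4.1) with $\mathcal G=\mathcal Y_s\vee\Pi$, with $\xi$ from Proposition 5.2, and with $G_u=h^\Pi(\xi_u,Z_u)$.

The first ratio is $\tilde\pi_t(\varphi)$. Given $\mathcal G$, the sensor $g^\Pi$ is known, and $\xi$ is a copy of $X^0$ started from $\tilde\pi_s$. The second ratio is therefore $\Phi_{s,t}^{g^\Pi}(\tilde\pi_s)(\varphi)$. Moreover,
$$F_u-G_u=(h-h^\Pi)(X_u,Z_u)+O(|X_u-\xi_u|).$$
The second replica can be sampled from $Q$ using an independent uniform variable. Thus $F'$ and $G'$, after division by a constant, are admissible in Lemma 6.3. It follows that $\mathbb E\Delta\to0$ uniformly in $t$, and hence
$$\sup_{t\ge0}\mathbb E\big|\tilde\pi_t(\varphi)-\Phi^{g^\Pi}_{s,t}(\tilde\pi_s)(\varphi)\big|\to0 .$$

We also have $\pi^\Pi_t=\Phi^{g^\Pi}_{s,t}(\pi^\Pi_s)$. If $s=0$, then $\tilde\pi_s=\pi^\Pi_s=\nu_0$. Otherwise Proposition 5.3 applies. Therefore
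$$\limsup_{\varepsilon\to0}\ \sup_{t\ge0}\mathbb E|\tilde\pi_t(\varphi)-\pi^\Pi_t(\varphi)|\le Ce^{-cL},$$
and we let $L\to\infty$.

Finally, $\pi_t^\varepsilon(\varphi)=\mathbb E[\tilde\pi_t(\varphi)\mid\mathcal Y_t]$. For every $\mathcal Y_t$-measurable probability measure $\rho$, we thus have
$$\mathbb E|\pi_t^\varepsilon(\varphi)-\rho(\varphi)|\le\mathbb E|\tilde\pi_t(\varphi)-\rho(\varphi)|.\tag{6.4}$$
If $h^\Pi=\bar h$, take $\rho=\pi_t^\Pi=\pi_t^0$. ∎

We now show that the observations predict the Pinsker part of the sensor. Write $T=T_\varepsilon$ and
$$\hat g_s(u,x)=\mathbb E[g^\Pi(u,x)\mid\mathcal Y_s].$$

**Lemma 6.4.** *Assume* (H$_{\rm id}$) *and* (H$_{\rm time}$). *For every $L$,*
$$\frac1T\int_0^{T-L}\int_s^{s+L}\mathbb E\sup_x|g^\Pi(u,x)-\hat g_s(u,x)|^2\,du\,ds\to0 .$$

*Proof. Step 1: prediction of $q$.* Fix $\eta>0$ and an integer $L_1$. Choose $W$ admissible in the definition of $\mathcal C(T/\varepsilon,\eta)$, with $H(W)=o(T)$. For $s\in[L_1,T-L]$ and $u\in[s,s+L]$, set
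$$
s_0=s-L_1,\qquad q^W_u=\mathbb E[q(Z_u)\mid W],\qquad \psi_u=q^W_u-\mathbb E[q^W_u\mid\mathcal Y_{s_0}],
$$
and let $\Gamma_s=\int_s^{s+L}\psi_u\cdot dY_u$.

The variable $\Gamma_s$ is a function of $W$ and $Y_{[0,s+L]}$. Resample $W$ from its conditional law given $\mathcal Y_{s_0}$, keeping $Y$ fixed. Under this new joint law $\Gamma_s$ has mean zero. Under both laws its second moment is at most a constant $C_L$. The relative entropy of the original law with respect to the new one is
$$\iota(s)=I(W;\mathcal Y_{s+L})-I(W;\mathcal Y_{s_0}).$$
The squared Hellinger distance is bounded by the relative entropy, so Cauchy–Schwarz gives $|\mathbb E\Gamma_s|\le C_L\sqrt{\iota(s)}$. Since $t\mapsto I(W;\mathcal Y_t)$ is increasing and bounded by $H(W)$,
$$\int_{L_1}^{T-L}\iota(s)\,ds\le(L+L_1)H(W)=o(T).$$
Thus the average of $|\mathbb E\Gamma_s|$ over $s$ tends to zero.

On the other hand, $\mathbb E\Gamma_s=\int_s^{s+L}\mathbb E[\psi_u\cdot h(X_u,Z_u)]\,du$. Decompose
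$$
h(X_u,Z_u)=(h-h^\Pi)(X_u,Z_u)+\big(h^\Pi(X_u,Z_u)-q(Z_u)\big)+\big(q(Z_u)-q^W_u\big)+q^W_u .
$$
The four terms contribute as follows.

* The first contributes $o(1)$, uniformly in $s$, by Lemma 6.3.
* For the second, note that $\psi$ and $Z$ are $\mathcal F_{s_0}$-measurable. Proposition 5.2 and the convergence of $X^0$ to $\nu$ bound its contribution by $CL\big(w_{L+L_1}(\varepsilon)+(1-c_0)^{L_1}\big)$.
* The third contributes at most $CL\sqrt\eta$ on average over $s$.
* The fourth contributes exactly $\int_s^{s+L}\mathbb E|\psi_u|^2du$.

The upper limit of the average of this last integral is therefore at most $CL\big(\sqrt\eta+(1-c_0)^{L_1}\big)$. Furthermore,
$$\mathbb E\big|q(Z_u)-\mathbb E[q(Z_u)\mid\mathcal Y_s]\big|^2\le2\mathbb E|q(Z_u)-q^W_u|^2+2\mathbb E|\psi_u|^2.$$
The range $s<L_1$ is negligible as $T\to\infty$. Letting $\eta\to0$ and $L_1\to\infty$, we obtain
$$\frac1T\int_0^{T-L}\int_s^{s+L}\mathbb E\big|q(Z_u)-\mathbb E[q(Z_u)\mid\mathcal Y_s]\big|^2du\,ds\to0.\tag{6.5}$$

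*Step 2: prediction of $h^\Pi$.* Fix $x$. By (H$_{\rm id}$), the function $h^\Pi(x,\cdot)$ can be approximated in $L^2(\mu)$ by $\Psi(q\circ\theta_{v_1},\dots,q\circ\theta_{v_l})$, with $\Psi$ Lipschitz. Substitute the predictors $\mathbb E[q(Z_{u+\varepsilon v_i})\mid\mathcal Y_s]$ into $\Psi$.

The times $u+\varepsilon v_i$ lie in $[s,s+L]$ except for a set of $u$ of length $O(\varepsilon)$. Hence (6.5) and the $L^2$ optimality of conditional expectation give the claim at the fixed point $x$. Both sensors are uniformly Lipschitz in $x$, so a finite net gives the supremum. ∎

*Proof of Theorem 3.4.* (a) Fix an integer $L$. For $t=s+L$, the measure $\rho_t=\Phi^{\hat g_s}_{s,t}(\nu)$ is $\mathcal Y_t$-measurable. Condition on $\mathcal F_s$ and $X$, and apply Lemma 4.1 with $F_u=g^\Pi(u,\xi_u)$ and $G_u=\hat g_s(u,\xi_u)$. By Lemma 6.4,
$$\mathbb E\big|\rho_t(\varphi)-\Phi^{g^\Pi}_{s,t}(\nu)(\varphi)\big|\to0$$
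on average over $t\in[L,T]$. Proposition 5.3 replaces $\Phi^{g^\Pi}_{s,t}(\nu)$ by $\pi^\Pi_t$, at a cost $Ce^{-cL}$. Theorem 3.3 and (6.4) then give
$$\limsup_{\varepsilon\to0}\mathbb E|\pi^\varepsilon_\tau(\varphi)-\pi^\Pi_\tau(\varphi)|\le Ce^{-cL}.$$
Let $L\to\infty$.

(b) By (a), it suffices to prove that $(\pi^\Pi_t,\pi^0_t)$ converges in law to $(\pi^*,\bar\pi)$ whenever $\varepsilon\to0$ and $t\to\infty$. Replace all four filters by filters started from $\nu$ at a time $L$ units earlier. The errors vanish as $L\to\infty$, uniformly in $\varepsilon$ and $t\geq L$. For the first two filters this follows from Proposition 5.3, and for the last two from martingale convergence.

Next replace $\bar{\mathbb E}_\nu$ by the empirical mean over $N$ independent stationary paths $\xi^1,\dots,\xi^N$. The likelihoods and their reciprocals have bounded moments. The ratio bound in the proof of Lemma 4.1 shows that this costs at most $C_LN^{-1/2}$ for each test function.

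It remains to prove joint convergence in law of these paths and their log-likelihoods. Given $\zeta,X,\xi^1,\dots,\xi^N$, the log-likelihoods for the two sensors form a Gaussian vector. Its means and covariances are linear combinations of integrals
$$\int_{t-L}^tf_1(\xi^i_u,Z_u)\cdot f_2(\xi'_u,Z_u)\,du,$$
where $f_1\in\{h^\Pi,\bar h\}$, $f_2\in\{h,h^\Pi,\bar h\}$, and $\xi'$ is $X$ or one of the $\xi^j$.

By Lemma 5.1 and the mean ergodic theorem, we may replace each integrand by its $\mu$-average. At the points $x,x'$, this average is $\sum_{j\le n}h_j(x)h_j(x')$ if one factor is $\bar h$, and $\sum_jh_j(x)h_j(x')$ otherwise. Also, $X|_{[t-L,t]}$ converges in law to a stationary segment of $X^0$, by Proposition 5.2 on longer intervals and the ergodicity of $X^0$. The limiting means and covariances are those of the model defining $(\pi^*,\bar\pi)$.

(c) The function $h^\Pi(x,\cdot)-\bar h(x)$ is independent of $x$ exactly when $h_j$ is constant for every $j>n$. In that case the extra channels are independent of the signal and of the first $n$ channels, so $\pi^*=\bar\pi$.

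Conversely, suppose that $\pi^*=\bar\pi$, and fix $j>n$. The variable $h_j(X^0_0)-\pi^*(h_j)$ is orthogonal to $Y^j_0-Y^j_{-\delta}$. It equals $h_j(X_0^0)-\bar\pi(h_j)$, which is independent of $B^j$. Hence
$$\mathbb E\Big[\big(h_j(X_0^0)-\bar\pi(h_j)\big)\int_{-\delta}^0h_j(X^0_u)\,du\Big]=0.$$
Dividing by $\delta$ and letting $\delta\to0$ gives $\mathbb E[\bar\pi(h_j^2)-\bar\pi(h_j)^2]=0$. The measure $\bar\pi$ has a positive density, by Proposition 5.3 applied to the averaged model. Since $h_j$ is continuous, it is constant. ∎

*Proof of Theorem 3.1.* If $\theta$ is weakly mixing, then $\pi^{\mathcal K}=\pi^0$ and Theorem 3.2 applies. If $\theta$ is a K-flow, then $h^\Pi=\bar h$ and Theorem 3.3 applies.

For the converses, let $X$ be a stationary Brownian motion on $\mathbb T$, and take
$$h(x,z)=(2+\cos x)\chi(z),$$
where $\chi$ is bounded with mean zero. Then $\bar h=0$ and $\pi^0_t$ is uniform.

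Suppose that $\theta$ is not weakly mixing. Choose $\chi$ with values in $\mathbb C=\mathbb R^2$, such that $|\chi|=1$ and $\chi\circ\theta_v=e^{i\omega v}\chi$ with $\omega\neq0$. The statistic
$$\hat Y=\int_0^te^{-i\omega u/\varepsilon}\,dY_u=\chi(\zeta)\int_0^t(2+\cos X_u)\,du+\hat B$$
contains a centered Gaussian term $\hat B$ independent of $(\zeta,X)$. Its law does not depend on $\varepsilon$. Since $\mathbb E[\cos X_t\cos X_u]=\frac12e^{-(t-u)/2}$, and odd products of cosines have mean zero,
$$\mathbb E\big[\pi^\varepsilon_t(\cos)\,|\hat Y|^2\big]=\mathbb E\big[\cos X_t\,|\hat Y|^2\big]=4t(1-e^{-t/2}).$$
By Cauchy–Schwarz, $\mathbb E|\pi_t^\varepsilon(\cos)|$ is bounded away from zero for each $t>0$. But $\pi^0_t(\cos)=0$.

Suppose that $\theta$ is not a K-flow. Choose $\chi\neq0$ real and $\Pi$-measurable. Then $h^\Pi=h$ and $q=2\chi$, so (H$_{\rm id}$) holds. Choose $T_\varepsilon$ by Lemma 5.4(b). Theorem 3.4 gives
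$$\sup_{t\ge0}\mathbb E\,d(\pi^\varepsilon_t,\pi^0_t)\ge\mathbb E\,d(\pi^\varepsilon_\tau,\pi^0_\tau)\longrightarrow\mathbb E\,d(\pi^*,\bar\pi)>0. \qquad ∎$$

*Proof of Corollary 3.5.* Ratner (1987) proved that $|c_\chi(v)|\le C(1+|v|)^{-\gamma}$ for some $\gamma\in(0,1)$. Apply (4.1) with $s=0$, $\mathcal G$ trivial, $\xi=X$ and $G=0$. Since $X$ is independent of $\zeta$, the computation leading to (6.1) gives $\Delta\le C(1+t)\varepsilon^{\gamma/2}$. Therefore
$$\mathbb E|\pi^\varepsilon_t(\varphi)-\pi^0_t(\varphi)|\le Ce^{Ct}\varepsilon^{\gamma/4},$$
which proves the first assertion.

The horocycle flow has zero entropy, so $\Pi=\mathcal A$ and $q=2\chi$. The map $\theta_v$ has Lipschitz constant at most $C(1+|v|)^2$. Let $W$ record the cell of $\zeta$ in a partition of the three-dimensional manifold $\Sigma$ into cells of diameter $c\sqrt\eta\,(1+S)^{-2}$. This shows that
$$\mathcal C(S,\eta)\le6\log(1+S)+C_\eta.$$
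Thus (H$_{\rm time}$) holds when $T_\varepsilon/\log(1/\varepsilon)\to\infty$, and Theorem 3.4 proves the second assertion. ∎

## 7. Conclusion and future directions

Averaging the signal, averaging the filter on bounded intervals, and averaging it for all time correspond to three levels of the ergodic hierarchy: ergodicity, weak mixing and the K-property. For a given sensor, the parts of the fast dynamics that must be retained are its projections on the Kronecker and Pinsker factors. When the Pinsker part is identifiable, the long-time limit is still a filter on the slow space, but it has additional observation channels.

Our results do not contain those of Imkeller et al. (2013), who allow the slow variable to act on the fast one and who obtain a rate. We treat autonomous fast dynamics and make no quantitative mixing assumption. Lemma 4.1 remains valid with feedback, but Lemma 6.2 uses a fixed fast flow. A version of that lemma for fully coupled chaotic systems would be the natural next step.

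The long-time results also use a compact slow space and nondegenerate slow noise. It would be of interest to extend them to dissipative diffusions on $\mathbb R^m$, and to the setting of Theorem 3.2(b), in which the chaotic dynamics itself generates the slow noise.
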